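\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathfrak M}
\newcommand{\CC}{\mathcal C}
\newcommand{\UU}{\mathcal U}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\be}{\operatorname{be}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ab}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\cb}{\bar c}
\newcommand{\db}{\bar d}
\newcommand{\eb}{\bar e}
\newcommand{\mb}{\bar m}
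\newcommand{\tb}{\bar t}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\zb}{\bar z}
\newcommand{\bs}{\setminus}

\begin{document}

\title{Cellularity and bi-embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cellular structures, mutual algebraicity, bi-embeddability, ages}
\subjclass[2020]{03C15, 03C45}

\begin{abstract}
Braunfeld and Laskowski showed that a countable structure is cellular if and only if it is mutually algebraic and $\omega$-categorical. We show that in a finite relational language, both conditions can be replaced by one weak form of categoricity: $M$ is cellular if and only if the countable structures with the age of $M$ form finitely many bi-embeddability classes, and in that case they form just one. This proves a conjecture of Pouzet, Sauer, and Thomass\'e.

In any countable relational language, we show that the countable structures with the same universal theory as $M$ form $1$, $\aleph_0$, $\aleph_1$, or $2^{\aleph_0}$ classes. Having one class implies mutual algebraicity, and having countably many implies quantifier-free stability.
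\end{abstract}

\maketitle

\section{Introduction}

A countable structure is cellular (Definition~\ref{def:cell}) if, apart from a finite set, it consists of freely interchangeable tuples of a fixed length. The notion is due to Schmerl \cite{Sch}, and it marks the boundary between few and many in several counting problems \cite{MPW,LT2,BLsib}. Braunfeld and Laskowski \cite{BL} proved that a countable structure is cellular exactly when it is mutually algebraic and $\omega$-categorical. They also showed that a mutually algebraic, non-cellular structure in a finite relational language has an elementary extension with infinitely many new infinite components. In this paper we derive cellularity from a categoricity assumption alone.

For a countably infinite relational structure $M$, let $\Mod(M)$ be the class of countable structures with the same universal theory as $M$. When the language is finite, these are the countable structures with the same age as $M$. Let $\be(M)$ be the number of classes of $\Mod(M)$ under bi-embeddability. In 2006, Pouzet, Sauer, and Thomass\'e conjectured that the number of bi-embeddability classes in an age is $1$, $\aleph_0$, $\aleph_1$, or $2^{\aleph_0}$, and that in a finite language it is $1$ exactly for cellular ages; see \cite[\S 8]{LPSW} and \cite{Bra}. The closest earlier results count isomorphism types. A non-cellular age contains $2^{\aleph_0}$ of them \cite{MPW}, and they can even be found inside one bi-embeddability class \cite{BLsib}. These results do not separate different classes, and to our knowledge the conjecture has remained open. Our first result proves it.

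\begin{theorem}[Theorem~\ref{thm:cell}]\label{thm:A}
Let $M$ be a countably infinite structure in a finite relational language. The following are equivalent.
\begin{enumerate}
\item $M$ is cellular.
\item $\be(M)=1$.
\item $\be(M)$ is finite.
\end{enumerate}
The same holds in a countable relational language if $M$ is $\omega$-categorical or $\Th(M)$ is model complete.
\end{theorem}

By Morleyizing, we get a characterization of cellularity in every countable language that assumes neither mutual algebraicity nor $\omega$-categoricity (Corollary~\ref{cor:morley}). In an infinite language some extra hypothesis is needed in Theorem~\ref{thm:A} (Example~\ref{ex:one}), but the numerical part of the conjecture needs none.

\begin{theorem}[Theorem~\ref{thm:count}]\label{thm:B}
Let $M$ be a countably infinite structure in a countable relational language. Either $M$ is mutually algebraic and $\be(M)=1$, or $\Mod(M)$ contains an infinite chain that is strictly increasing under embeddability. Consequently $\be(M)\in\{1,\aleph_0,\aleph_1,2^{\aleph_0}\}$.
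\end{theorem}

Here it matters that we fix the universal theory. If in an infinite language one fixes only the isomorphism types of finite substructures, then every positive integer occurs as the number of classes (Example~\ref{ex:finite}). Our method also gives a second gap.

\begin{theorem}[Theorem~\ref{thm:unstable}]\label{thm:C}
If some quantifier-free formula is unstable in $\Th(M)$, then $\Mod(M)$ contains a strictly increasing chain of length $\omega_1$. In particular, $\be(M)\ge\aleph_1$.
\end{theorem}

The bound is attained by infinite linear orders, by Laver's theorem \cite{Lav}.

Following the strategy proposed in \cite{BL}, we divide into cases according to mutual algebraicity. In both cases the difficulty is that whatever we add to a structure may be absorbed by an embedding. In Section~2 we introduce an invariant that is monotone under embeddings: the set of limit types that can be removed without changing the universal theory. For example, an equivalence relation with arbitrarily large finite classes and $k$ infinite classes has $k$ removable limit $1$-types. An age may force a structure to have continuum many limit types. Nevertheless, in Section~3 we use a minimal closed set of ultrafilters to build structures in which few of them are removable. In Section~4 we treat the mutually algebraic case by counting components that cannot be enlarged. Section~5 collects the results.

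Several ingredients come from earlier work. The kernel is a notion from the theory of relations, developed by Pouzet; see \cite{Pou}. Types supporting infinite arrays come from \cite{LT1}, the device of working in the least arity where there are many such types from \cite{BLsib}, and the decomposition into components from \cite{Las,BL}. The minimization in Section~3 is in the spirit of minimal flows and of Hrushovski's cores \cite{Hru}, although it uses no results about them. Beyond Facts~\ref{fact:ma} and~\ref{fact:cell} and a theorem of Burgess, we need only coheirs, indiscernibles, and basic local stability, for which see \cite[Ch.~1]{Pil}.

\section{Full sets and limit types}

Throughout, $\LL$ is a countable relational language and $M$ is a countably infinite $\LL$-structure. Let $M^\#$ be the expansion of $M$ by a predicate for every subset of every $M^s$, and let $\MM\succ M^\#$ be $\kappa$-saturated for a large $\kappa$. Sets of size less than $\kappa$ are \emph{small}. A \emph{$\#$-formula} is an arbitrary first-order formula of the expanded language. Otherwise, \emph{formulas and types are quantifier-free and in $\LL$}. Subsets of $\MM$ are regarded as $\LL$-structures, and embeddings are $\LL$-embeddings. An \emph{array} is a family of pairwise disjoint tuples of the same length. When convenient, we identify a tuple or an array with its set of entries.

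A relation is \emph{mutually algebraic} if there is a finite bound on the number of its tuples that contain any one element. The structure $M$ is \emph{mutually algebraic} if every parameter-definable relation is a Boolean combination of definable mutually algebraic relations, each applied to some of the variables.

\begin{fact}[{\cite[Theorems 2.1 and 6.1, Corollary 7.4]{LT1}}]\label{fact:ma}\leavevmode
\begin{enumerate}
\item $M$ is mutually algebraic if and only if every atomic formula is equivalent to a Boolean combination of quantifier-free mutually algebraic formulas with parameters from $M$. Reducts of mutually algebraic structures are mutually algebraic.
\item If $\LL$ is finite and $M$ is not mutually algebraic, then for some $s$, there are infinitely many $s$-types over some elementary extension of $M$ that are each realized by an infinite array in a further elementary extension.
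\end{enumerate}
\end{fact}

By (1), $M$ is mutually algebraic if and only if all its reducts to finite languages are.

\subsection{The kernel}

\begin{definition}
A set $N\subseteq\MM$ is \emph{full} if it satisfies every existential $\LL$-sentence true in $M$. For a formula $\theta(\xb)$ without parameters that has a solution in $N$, let $K_\theta(N)$ be the set of elements occurring in every solution of $\theta$ in $N$. The \emph{kernel} is $K:=\bigcup_\theta K_\theta(\MM)$.
\end{definition}

Up to isomorphism, the members of $\Mod(M)$ are the countable full sets. The next lemma records the invariance of the kernel in the form we need.

\begin{lemma}\label{lem:kernel}
Let $N$ be full.
\begin{enumerate}
\item $K\subseteq N$, and every embedding of $N$ into $\MM$ maps $K$ onto $K$.
\item If $S$ is finite and disjoint from $K$, then $N\bs S$ is full.
\item If $N$ is countable, it is isomorphic to a full set $N'$ with $N'\cap M=K$.
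\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta$. Some finite number $m$ of solutions in $\MM$ have exactly $K_\theta(\MM)$ as their common elements. That there are $m$ solutions with at most $|K_\theta(\MM)|$ common elements is an existential sentence, so it holds in $N$. Since $K_\theta(N)\supseteq K_\theta(\MM)$, the two sets are equal. The image of $N$ under an embedding is also full, so (1) follows.

If $a\notin K$, then $a\notin K_\theta(N)$ for every $\theta$, so $N\bs\{a\}$ is full. Induction gives (2). By (2) applied to $\MM$, and compactness, the diagram of a countable $N$ is realized in $\MM\bs(M\bs K)$. This gives (3).
\end{proof}

\subsection{Removable limit types}

From here until the end of Section~3, we work with a finite $\LL_0\subseteq\LL$ and an integer $r\ge1$, both to be chosen later. \emph{Formulas and types are now in $\LL_0$}, while fullness and embeddings still refer to $\LL$.

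\begin{definition}
For $X,Y\subseteq\MM$, let $\Sigma_s(X/Y)$ be the set of complete $s$-types over $Y$ in which every formula has an infinite array of solutions in $X$.
\end{definition}

This is a closed subset of the Stone space. Call an ultrafilter $\UU$ on $X^s$ \emph{free} if every element of $X$ is omitted by $\UU$-almost all tuples. The members of $\Sigma_s(X/Y)$ are exactly the limits $\lim_{\tb\to\UU}\tp(\tb/Y)$ along free ultrafilters. Hence for $Y\subseteq Y'$, restriction maps $\Sigma_s(X/Y')$ onto $\Sigma_s(X/Y)$. When $X\subseteq Y$, a type over $Y$ lies in $\Sigma_s(X/Y)$ if and only if it is finitely satisfiable in $X$ and contains $x_i\ne a$ for all $i$ and all $a\in Y$.

\begin{definition}
For a countable full $N$, let $\Delta(N)$ be the set of $p\in\Sigma_r(N/N)$ such that $p\notin\Sigma_r(N'/N)$ for some full $N'\subseteq N$. We call these types \emph{removable}.
\end{definition}

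The set $\Delta(N)$ is open in the compact metrizable space $\Sigma_r(N/N)$, and it depends only on the isomorphism type of $N$.

\begin{lemma}\label{lem:mono}
Suppose $N,N^+$ are countable full sets and $N$ embeds in $N^+$. Then every compact $Z\subseteq\Delta(N)$ is a continuous image of a compact subset of $\Delta(N^+)$.
\end{lemma}

\begin{proof}
We may assume $N\subseteq N^+$. Let $Z^+:=\{p\in\Sigma_r(N/N^+): p|N\in Z\}$. This set is compact and restricts onto $Z$. If $N'\subseteq N$ is full and $p|N\notin\Sigma_r(N'/N)$, then $p\notin\Sigma_r(N'/N^+)$. So $Z^+\subseteq\Delta(N^+)$.
\end{proof}

\section{The non-mutually algebraic case}

Our choices of $\LL_0$ and $r$ will satisfy the following condition, which we assume in \S\ref{sub:colors} and \S\ref{sub:sparse}.
\begin{equation}
\text{Every formula $\phi(\xb;\zb)$ with $|\xb|<r$ is stable.}\tag{$\dagger$}
\end{equation}

\subsection{Colors}\label{sub:colors}

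The \emph{color} $\col(\ab)$ of $\ab\in\MM^s$ is the ultrafilter consisting of those subsets of $M^s$ whose predicates hold of $\ab$. We say it has \emph{length} $s$. Thus two tuples have the same color just when they have the same $\#$-type over $M$. Call $\ab$ \emph{generic over $Y$} if its $\#$-type over $M\cup Y$ is finitely satisfiable in $M$. We use the following standard properties of coheirs.

\begin{enumerate}
\item[(G1)] For small $Y$, every color is the color of a tuple generic over $Y$. Every tuple is generic over $M$, tuples from $M$ are generic over every set, and subtuples of generic tuples are generic.
\item[(G2)] Let $\ab$ be generic over $Y$. A $\#$-formula $\psi(\xb)$ over $M\cup Y$ holds of $\ab$ if and only if $\psi(M)\in\col(\ab)$. In particular, $\ab\cap Y\subseteq M$, and tuples from $M\cup Y$ of the same color have the same $\#$-type over $M\cup\ab$.
\item[(G3)] If $\ab$ is generic over $Y$ and $\bb$ is generic over $Y\cup\ab$, then $\ab\bb$ is generic over $Y$.
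\end{enumerate}

If $\bb$ is generic over $\ab$, then $\col(\ab\bb)$ depends only on $u=\col(\ab)$ and $v=\col(\bb)$. It is
\[u\otimes v:=\{Z:\{\mb':\{\mb:\mb\mb'\in Z\}\in u\}\in v\}.\]
Let $\CC$ be the compact space of all colors of length between $1$ and $r$. A \emph{product} of $u$ and $v$ is a color obtained from $u\otimes v$ or $v\otimes u$ by permuting coordinates. We only form products whose length is at most $r$, so both $u$ and $v$ will have length less than $r$.

Each color $u$ determines the type $\hat u:=\{\phi(\xb,\db):\db\subseteq\MM,\ \phi(M,\db)\in u\}$ over $\MM$, and the map $u\mapsto\hat u$ is continuous. By (G2), a tuple of color $u$ that is generic over $Y$ realizes $\hat u|Y$. Condition ($\dagger$) has three standard consequences.

\begin{enumerate}
\item[(S1)] If $v$ has length less than $r$, then for each formula $\phi(\yb,\zb)$ there is a quantifier-free $\LL_0$-formula $d_v\phi(\zb)$ over $M$ such that $\phi(\yb,\db)\in\hat v$ if and only if $d_v\phi(\db)$ holds.
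\item[(S2)] If $u$ and $v$ have length less than $r$, then the two iterated limits of the truth value of $\phi(\mb,\mb',\db)$, as $\mb\to u$ and $\mb'\to v$, are equal.
\item[(S3)] For $s<r$, there are only countably many $s$-types over a countable set.
\end{enumerate}

\begin{definition}
Let $u,v\in\CC$, where $v$ has length less than $r$. We call $v$ a \emph{factor} of $u$ if the variables of $\hat u$ can be listed as $\xb\yb$, with $\xb$ possibly empty, so that $\hat u$ contains
$\phi(\xb,\yb,\db)\leftrightarrow d_v\phi(\xb,\db)$
for all $\phi$ and all $\db\subseteq\MM$.
\end{definition}

Note that $v$ is a factor of itself. If $v$ is a factor of $u$ and $Y\supseteq M$, then $\hat u|Y$ is determined by $v$, the listing of the variables, and the restriction of $\hat u|Y$ to $\xb$.

\begin{lemma}\label{lem:products}\leavevmode
\begin{enumerate}
\item The set of colors having a given factor $v$ is closed. If $u$ belongs to it, so does every product of $u$ with another color.
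\item Let $M\cup X\subseteq Y$. The set of $u\in\CC$ such that $\hat u|Y$ is finitely satisfiable in $X$ is closed, and is closed under products.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sets are closed by the continuity of $u\mapsto\hat u$.

For (1), let $w$ be another color, with variables $\zb$, and let $\chi(\xb,\yb,\zb)$ be a formula of the form $\phi(\xb,\yb,\zb,\db)\leftrightarrow d_v\phi(\xb,\zb,\db)$. Then $\chi(\xb,\yb,\mb)\in\hat u$ for every $\mb\subseteq M$. So $\chi$ belongs to the type determined by $u\otimes w$, and by (S2) the order of the product does not matter.

For (2), let $u,v$ be in the set, and suppose $\phi(\xb,\yb,\db)\in\widehat{u\otimes v}$ with $\db\subseteq Y$. Then $d_u\phi(\yb,\db)\in\hat v|Y$, so this formula has a solution $\bb\subseteq X$. Now $\phi(\xb,\bb,\db)\in\hat u|Y$, so it has a solution in $X$ as well.
\end{proof}

\begin{definition}
For $F\subseteq\CC$, a set $X$ is \emph{$F$-colored} if every tuple from $X$ of length between $1$ and $r$ has its color in $F$. We call $F$ \emph{ample} if some full set is $F$-colored.
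\end{definition}

\begin{lemma}\label{lem:ample}\leavevmode
\begin{enumerate}
\item If $F$ is closed and ample, every countable subset of $\MM$ is isomorphic to an $F$-colored set.
\item The intersection of a downward directed family of closed ample sets is ample.
\end{enumerate}
\end{lemma}

\begin{proof}
For closed $F$, being $F$-colored is expressed by a set of $\#$-formulas. Every finite part of the $\LL$-diagram of a subset of $\MM$ is realized in every full set. So both statements follow by compactness, using the diagram of $M$ for (2).
\end{proof}

By Zorn's lemma, we may \emph{fix a set $F\subseteq\CC$ that is minimal among those that are closed, ample, and closed under products.}

\subsection{Sparse sets}\label{sub:sparse}

Fix a countable, full, $F$-colored set $H$, and put $H_0:=H\cap M$. Note that $K\subseteq H_0$. Write $H\bs M$ as the union of finite, possibly empty, sets $H_1\subseteq H_2\subseteq\cdots$.

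\begin{definition}
Let $Y$ be small. A set $N$ is \emph{sparse over $Y$} if $N=H_0\cup\bigcup_{n\ge1}A_n$, where each $A_n$, suitably enumerated, has the color of $H_n$ and is generic over $Y\cup\bigcup_{m<n}A_m$. The sets $A_n$ are its \emph{blocks}.
\end{definition}

Sparse sets exist by (G1). They are full, since $H_0\cup A_n\cong H_0\cup H_n$. The blocks are disjoint from each other and from $M\cup Y$. By (G3), every tuple from $H_0\cup\bigcup_{m\ge n}A_m$ is generic over $Y\cup\bigcup_{m<n}A_m$. In particular, every tuple from $N$ is generic over $Y$. Hence, by (G2):
\begin{equation}\label{eq:blind}
\text{if $\bb,\bb'\subseteq Y$ have the same color, then they have the same $\#$-type over $M\cup N$.}
\end{equation}

This observation will give lower bounds on $\Delta$. The next proposition gives the upper bounds, and is the main step of the paper.

\begin{proposition}\label{prop:key}
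Let $B$ be finite and let $\alpha$ be a countable limit ordinal. Let $I=(\cb_j:j<\alpha)$ be an $F$-colored array that is $\#$-indiscernible over $M\cup B$. Let $N$ be sparse over $B\cup I$, and put $N^+:=N\cup B\cup I$.
\begin{enumerate}
\item $\Delta(N^+)$ is countable.
\item If $\alpha=\omega$ and $\Sigma_s(\MM/\MM)$ is finite for all $s<r$, then $\Delta(N^+)$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Y:=M\cup N^+$. By indiscernibility, $I$ is disjoint from $M\cup B$, and the tuples from $I$ of length at most $r$ have only finitely many colors. Let $E$ be the set of $u\in\CC$ such that either $u$ is the color of an $r$-tuple from $I$, or the color of some shorter tuple from $I$ is a factor of $u$. By Lemma~\ref{lem:products}(1), $E$ is closed, and a product of a member of $E$ with any color lies in $E$.

A tuple from $N\cup I$ breaks into its parts in $H_0,I,A_1,A_2,\dots$, each of which is generic over the earlier ones. So its color is an iterated product of the colors of its parts. It follows that $N\cup I$ is $F$-colored, and that the colors of those tuples that meet $I$ lie in $E$.

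\begin{claim}
Let $N'\subseteq N^+$ be full, and let $G$ be the set of $u\in\CC$ such that $\hat u|Y$ is finitely satisfiable in $N'$. Then $F\subseteq G\cup E$.
\end{claim}

\begin{proof}[Proof of Claim]
By Lemma~\ref{lem:products}, $F\cap(G\cup E)$ is closed and is closed under products. By the minimality of $F$, it suffices to show that it is ample.

Let $S$ range over the finite sets with $B\bs H_0\subseteq S\subseteq N^+\bs H_0$. Each $N'\bs S$ is contained in $N\cup I$, and is full by Lemma~\ref{lem:kernel}. Let $C_S\subseteq F$ be the closure of the set of colors of tuples from $N'\bs S$ of length at most $r$. By Lemma~\ref{lem:ample}(2), $C:=\bigcap_S C_S$ is ample. We show that $C\bs E\subseteq G$.

Take $u\in C\bs E$ and $\phi(\xb,\db)\in\hat u$ with $\db\subseteq Y$. Choose $n$ such that $\db$ meets no block $A_m$ with $m\ge n$, and choose $S$ containing $\bigcup_{m<n}A_m$. The colors that lie outside $E$ and contain $\phi(M,\db)$ form a neighborhood of $u$. So some $\tb\subseteq N'\bs S$ has such a color. As its color is not in $E$, $\tb$ does not meet $I$. Thus $\tb\subseteq H_0\cup\bigcup_{m\ge n}A_m$, and so $\tb$ is generic over $\db$. By (G2), $\phi(\tb,\db)$ holds. Hence $u\in G$.
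\end{proof}

Let ``few'' mean countably many in case (1) and finitely many in case (2). For $s<r$ and countable $Y'$, the set $\Sigma_s(\MM/Y')$ has few elements, by (S3) or by hypothesis.

Let $p\in\Delta(N^+)$, say $p=\lim_{\tb\to\UU}\tp(\tb/N^+)$ with $\UU$ free. Almost all $\tb$ avoid $B$, so there are two cases. We show that each accounts for few types.

\medskip\noindent{\bf Case 1.} Almost all $\tb$ are contained in $N$.
\medskip

Let $u:=\lim_{\tb\to\UU}\col(\tb)\in F$. As $\UU$ is free, $u$ is a free ultrafilter on $M^r$. Given $\db\subseteq N^+$, almost all $\tb$ avoid any prescribed finite number of blocks, and so are generic over $\db$. Thus $p=\hat u|N^+$.

Choose a full $N'\subseteq N^+$ with $p\notin\Sigma_r(N'/N^+)$. Then $p$ is not finitely satisfiable in $N'$, so $u\in E$ by the Claim. Either $u$ is one of the finitely many colors of $r$-tuples from $I$, or $u$ has one of finitely many factors. In the latter case, $\hat u|Y$ is determined by the factor, the listing $\xb\yb$ of the variables, and the restriction of $\hat u|Y$ to $\xb$. Since $u$ is free, this restriction lies in $\Sigma_{|\xb|}(\MM/Y)$, and $|\xb|<r$. So there are few possibilities for $p$.

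\medskip\noindent{\bf Case 2.} Almost all $\tb$ meet $I$.
\medskip

After a fixed permutation of coordinates, almost all $\tb$ have the form $\bb\eb$, where $\bb\subseteq N$ has a fixed length less than $r$, possibly $0$, and $\eb\subseteq I$. Say the $\ell$-th entry of $\eb$ comes from $\cb_{j_\ell}$. On a set in $\UU$, its position in $\cb_{j_\ell}$ and the order relations among the $j_\ell$ are constant. Let $\gamma_\ell\le\alpha$ be least such that $j_\ell<\gamma_\ell$ almost always. Since $\UU$ is free, $\gamma_\ell$ is a limit ordinal, and for each $j<\gamma_\ell$ we almost always have $j<j_\ell<\gamma_\ell$.

By \eqref{eq:blind}, $I$ is indiscernible over $M\cup B\cup N$. Extend it, independently of $p$, to a sequence indiscernible over this set, by inserting $r$ new terms immediately before each limit ordinal $\gamma\le\alpha$. From the new terms choose a tuple $\eb^*$ with the same positions and order relations as $\eb$, whose $\ell$-th entry comes from a term inserted before $\gamma_\ell$. For each $\db\subseteq N^+$ and almost all $\tb$, the tuples $\eb$ and $\eb^*$ have the same type over $N\cup\db$. Hence $p$ is determined by the permutation, the tuple $\eb^*$, and the type
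\[\lim_{\tb\to\UU}\tp(\bb/N^+\cup\eb^*)\in\Sigma_{|\bb|}(\MM/N^+\cup\eb^*).\]
There are few choices for each of these.
\end{proof}

\subsection{Increasing chains}

We first handle instability. The \emph{height} of a countable compact Hausdorff space is the least $\eta$ for which its $\eta$-th Cantor--Bendixson derivative is empty. A continuous Hausdorff image of such a space has no greater height.

\begin{theorem}\label{thm:unstable}
If some quantifier-free $\LL$-formula is unstable in $\Th(M)$, then $\Mod(M)$ contains a strictly increasing chain of length $\omega_1$.
\end{theorem}

\begin{proof}
Choose such a formula $\phi(\xb;\yb)$ with $r:=|\xb|$ least, and let $\LL_0$ consist of its symbols. Then ($\dagger$) holds. Take $(\ab_i\bb_i:i<\omega)$ such that $\phi(\ab_i,\bb_j)$ holds if and only if $i<j$. By Lemma~\ref{lem:ample}(1), we may assume the union of these tuples is $F$-colored. Ramsey's theorem and compactness give a sequence $(\ab_i\bb_i:i<\omega_1)$ with the same two properties that is $\#$-indiscernible over $M$.

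Let $B$ be the set of entries of $\ab_i\bb_i$ that do not depend on $i$, and let $\cb_i$ list the remaining entries. The $\cb_i$ form an array that is $\#$-indiscernible over $M\cup B$. No entry of $\ab_i$ is constant, since we could move such an entry to the parameter side and decrease $r$. So the $\ab_i$ form an array as well.

Let $N$ be sparse over $B\cup\bigcup_{i<\omega_1}\cb_i$. For each countable limit ordinal $\alpha$, put $N_\alpha:=N\cup B\cup\bigcup_{i<\alpha}\cb_i$. These countable full sets form an increasing chain. It suffices to show that for each $\alpha$, some $N_\gamma$ does not embed in $N_\alpha$.

By Proposition~\ref{prop:key}, $\Delta(N_\alpha)$ is a countable open subset of $\Sigma_r(N_\alpha/N_\alpha)$, so it misses the perfect kernel of that space. Hence some $\eta<\omega_1$ bounds the heights of all compact subsets of $\Delta(N_\alpha)$. Choose $\beta<\omega_1$ such that the space of limit ordinals $\le\beta$ has height greater than $\eta$, and choose a countable limit $\gamma>\beta$. Let $Z$ be the compact set of limits of $\tp(\ab_i/N_\gamma)$ along non-principal ultrafilters on $\beta$. Each $p\in Z$ contains $\phi(\xb,\bb_\beta)\wedge\neg\phi(\xb,\bb_0)$. By \eqref{eq:blind} this formula has no solution in the full set $N$, so $Z\subseteq\Delta(N_\gamma)$.

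For $p\in Z$, let $h(p)$ be the least $j\le\beta$ with $\phi(\xb,\bb_j)\in p$. Then $h(p)\le j$ if and only if $\phi(\xb,\bb_j)\in p$, so $h\colon Z\to\beta+1$ is continuous. Its image contains every limit ordinal $\lambda\le\beta$, as one sees from an ultrafilter containing all the intervals $(j,\lambda)$ with $j<\lambda$. So $Z$ is not a continuous image of a countable compact space of height at most $\eta$. By Lemma~\ref{lem:mono}, $N_\gamma$ does not embed in $N_\alpha$.
\end{proof}

\begin{theorem}\label{thm:nonma}
If $M$ is not mutually algebraic, then $\Mod(M)$ contains an infinite strictly increasing chain.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:unstable}, we may assume that every quantifier-free formula is stable. By Fact~\ref{fact:ma}, we may choose a finite $\LL_0$ for which some $\Sigma_r(\MM/\MM)$ is infinite. Take $r$ least.

Let $p$ be an accumulation point of $\Sigma_r(\MM/\MM)$. Recursively choose $p_i\ne p$ in this space and atomic or negated atomic formulas $\phi_i(\xb,\bb_i)\in p_i\bs p$, such that $\neg\phi_h(\xb,\bb_h)\in p_i$ for all $h<i$. As $\LL_0$ is finite, we may assume all the $\phi_i$ equal one formula $\phi$. For each $i$, choose an array $(\ab_{i,n}:n<\omega)$ of solutions of
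\begin{equation}\label{eq:column}
\phi(\xb,\bb_i)\wedge\bigwedge_{h<i}\neg\phi(\xb,\bb_h).
\end{equation}
By Lemma~\ref{lem:ample}(1), we may assume the union of all the $\bb_i$ and $\ab_{i,n}$ is $F$-colored.

We now apply Ramsey's theorem and compactness twice, preserving these properties. First, we make the sequence of infinite tuples $(\bb_i,(\ab_{i,n})_{n<\omega})$, indexed by $i$, $\#$-indiscernible over $M$. Then all the $\bb_i$ have the same color. Second, keeping the $\bb_i$ fixed, we make the sequence of infinite tuples $(\ab_{i,n})_{i<\omega}$, indexed by $n$, $\#$-indiscernible over $M\cup\bigcup_i\bb_i$. No entry of this last sequence is constant, so its terms are pairwise disjoint.

Let $N$ be sparse over the union of all these tuples. For $k\ge1$, put
\[B_k:=\bb_0\cup\dots\cup\bb_k,\qquad I_k:=(\ab_{1,n}\dots\ab_{k,n}:n<\omega),\qquad N_k:=N\cup B_k\cup I_k.\]
By Proposition~\ref{prop:key}(2), each $\Delta(N_k)$ is finite. For $1\le i\le k$, let $q_i$ be a limit of the types $\tp(\ab_{i,n}/N_k)$ along a non-principal ultrafilter on $\omega$. By \eqref{eq:column}, the $q_i$ are distinct and $q_i$ contains $\phi(\xb,\bb_i)\wedge\neg\phi(\xb,\bb_0)$. By \eqref{eq:blind}, this formula has no solution in $N$. Therefore $k\le|\Delta(N_k)|<\aleph_0$. By Lemma~\ref{lem:mono}, the chain $N_1\subseteq N_2\subseteq\cdots$ has an infinite strictly increasing subchain.
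\end{proof}

\section{The mutually algebraic case}

In this section $M$ is mutually algebraic, and types are once more in all of $\LL$. Write $\LL$ as an increasing union of finite languages $\LL_n$. By Fact~\ref{fact:ma}(1), there are increasing finite sets $\Lambda_n$ of quantifier-free, mutually algebraic $\LL_n$-formulas over $M$ such that every atomic $\LL_n$-formula is equivalent to a Boolean combination of instances of formulas in $\Lambda_n$. If $\LL$ is finite, we take $\LL_n$ and $\Lambda_n$ to be independent of $n$.

This is an MA-presentation in the sense of \cite{BL}. Its parameters need not be preserved by embeddings, so our first task is to show that embeddings still respect the resulting components.

\subsection{Patterns and twists}

An \emph{$n$-link} is a tuple from $\MM$ that satisfies a formula in $\Lambda_n$, and a \emph{link} is an $n$-link for some $n$. Each element lies in boundedly many $n$-links. It follows that a link that meets $M$ is contained in $M$.

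The \emph{$n$-pattern} of a tuple of distinct elements records which formulas of $\Lambda_n$ hold of which sequences of its entries. It determines the $\LL_n$-type of the tuple. An $n$-pattern \emph{splits} along a partition of its coordinates into two parts if none of the $n$-links it records meets both parts. In that case it is determined by its restrictions to the two parts.

Say $\ab$ is \emph{$n$-far} from $\db$ if they are disjoint and no $n$-link meets both. Then the $\LL_n$-type of $\ab$ over $\db$ depends only on $\db$ and the $n$-pattern $p$ of $\ab$, and we write it as $p|\db$. In any array, the number of tuples that are not $n$-far from $\db$ is bounded in terms of $n$ and $|\db|$.

Let $P_{n,s}$ be the finite set of $n$-patterns of $s$-tuples from $\MM\bs M$. For such a tuple, its $n$-pattern and its $\LL_n$-type over $M$ determine each other. By elementarity and saturation, an $n$-pattern of length $s$ lies in $P_{n,s}$ if and only if it is realized by an infinite array. Call $\db$ \emph{separating} (for $n,s$) if the map $p\mapsto p|\db$ is injective on $P_{n,s}$. The parameters of $\Lambda_n$ form a separating tuple.

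\begin{lemma}\label{lem:patterns}
Fix $n$ and $s$. Every full set $N$ contains a separating tuple, and contains an infinite array of realizations of each $p\in P_{n,s}$.
\end{lemma}

\begin{proof}
Let $t:=|P_{n,s}|$, and let $\ell$ be the length of some separating tuple. For each $m$, there are an $\ell$-tuple $\db$ and $t$ arrays, each consisting of $m$ many $s$-tuples of distinct elements, such that two of these tuples have the same $\LL_n$-type over $\db$ exactly when they belong to the same array. This is an existential statement, so it holds in $N$.

There is a constant $e$, independent of $m$, such that in each array at most $e$ tuples either fail to be $n$-far from $\db$ or have a pattern outside $P_{n,s}$. Take $m>e$. The remaining tuples exhibit $t$ distinct types of the form $p|\db$ with $p\in P_{n,s}$. So $\db$ is separating, and each $p$ is the pattern of at least $m-e$ members of one of the arrays. Since $m$ is arbitrary, $N$ contains an infinite array for each $p$.
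\end{proof}

\begin{definition}
A \emph{twist} $\sigma$ is a family of permutations of the sets $P_{n,s}$ that commutes with passing to subtuples, with reordering, and with the restriction maps $P_{n+1,s}\to P_{n,s}$, and such that $p$ splits along a partition if and only if $\sigma p$ does.
\end{definition}

The twists form a group $\Gamma$. Consider small, possibly infinite, tuples of distinct elements of $\MM\bs M$. By saturation, their types over $M$ correspond to coherent families of patterns. So $\Gamma$ acts on these types.

Call a countable full set $N$ \emph{reduced} if $N\cap M=K$. By Lemma~\ref{lem:kernel}(3), every member of $\Mod(M)$ is isomorphic to a reduced set.

\begin{proposition}\label{prop:twist}
Let $g\colon N\to N'$ be an embedding of reduced sets. There is a twist $\sigma$ such that $\tp(g\ab/M)=\sigma\tp(\ab/M)$ for every tuple $\ab$ of distinct elements of $N\bs K$.
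\end{proposition}

\begin{proof}
Fix $n,s$. Call $q$ an \emph{image} of $p\in P_{n,s}$ if $N$ contains an infinite array of realizations of $p$ that $g$ maps to realizations of $q$. Images lie in $P_{n,s}$, and by Lemma~\ref{lem:patterns} every $p$ has at least one. Given $\db\subseteq N$, some member $\ab$ of such an array is $n$-far from $\db$ and has $g\ab$ $n$-far from $g\db$. Hence
\begin{equation}\label{eq:image}
g(p|\db)=q|g\db\quad\text{whenever $q$ is an image of $p$.}
\end{equation}
Taking $\db$ separating, we see that no $q$ is an image of two different patterns. As $P_{n,s}$ is finite, each $p$ has exactly one image $\sigma p$, and $\sigma$ is a permutation. It then follows from \eqref{eq:image} that $g$ takes separating tuples to separating tuples.

By uniqueness of images, $\sigma$ commutes with the operations in the definition of a twist. Suppose $p$ splits into $p_1$ and $p_2$, and take arrays witnessing the images of $p_1$ and $p_2$. We can recursively choose pairs $\ab_i,\bb_i$ from these two arrays so that the tuples $\ab_i\bb_i$ form an array, $\ab_i$ is $n$-far from $\bb_i$, and $g\ab_i$ is $n$-far from $g\bb_i$. This array shows that $\sigma p$ splits along the same partition. So $\sigma$ maps the finite set of patterns that split along this partition into itself, and hence onto itself. Thus $\sigma$ is a twist.

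Now let $\ab\subseteq N\bs K$ be finite. Since $g(K)=K$, both $\ab$ and $g\ab$ lie outside $M$. Let $p,q\in P_{n,s}$ be their $n$-patterns. Let $S$ be the set of $d\in N$ such that $\ab$ is not $n$-far from $d$, or $g\ab$ is not $n$-far from $gd$. Then $S$ is finite. It is disjoint from $K$, because $g(K)=K\subseteq M$ and no link meets both $M$ and its complement. So $N\bs S$ is full, and contains a separating tuple $\db$. By \eqref{eq:image},
\[q|g\db=g(p|\db)=(\sigma p)|g\db.\]
As $g\db$ is separating, $q=\sigma p$.
\end{proof}

\subsection{Maximal pieces}

A non-empty set $X\subseteq\MM\bs M$ is \emph{connected} if, for every partition of $X$ into two non-empty parts, some link contained in $X$ meets both parts. Connected sets are countable. The \emph{components} of a reduced set $N$ are the maximal connected subsets of $N\bs K$. They partition $N\bs K$, and every link contained in $N$ lies in $K$ or in one component.

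\begin{definition}
A \emph{piece} is an isomorphism class over $M$ of connected sets, whose members are its \emph{copies}. A piece is \emph{maximal} if none of its copies is a proper subset of a connected set.
\end{definition}

Since twists preserve splitting, $\Gamma$ acts on the pieces, preserving size and maximality. By compactness, given a piece and a countable set $Y$, there is a copy of the piece that is $n$-far from $Y$ for every $n$. We call such a copy \emph{independent} from $Y$.

\begin{lemma}\label{lem:maximal}
Every connected set embeds over $M$ into a copy of a maximal piece.
\end{lemma}

\begin{proof}
Otherwise, starting from the type of the given set, we could build a strictly increasing $\omega_1$-chain of types over $M$ of connected sets, adding variables at successor steps and taking unions at limits. A realization of the union of the chain would be an uncountable connected set.
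\end{proof}

For reduced $N$ and a piece $X$, let $\mu_N(X)\le\omega$ be the number of components of $N$ that are copies of $X$. Let $g\colon N\to N'$ and $\sigma$ be as in Proposition~\ref{prop:twist}. If $X$ is maximal, then $g$ maps a component that is a copy of $X$ onto a copy of the maximal piece $\sigma X$, which must be a whole component of $N'$. Therefore
\begin{equation}\label{eq:mu}
\mu_N(X)\le\mu_{N'}(\sigma X)\quad\text{for every maximal piece $X$.}
\end{equation}
Call $X$ \emph{forced} if $\mu_N(X)=\omega$ for every reduced $N$.

\begin{lemma}\label{lem:thin}
Let $O$ be the $\Gamma$-orbit of a piece $X$. If $X$ is infinite or $O$ is infinite, then there is a reduced $N$ with $\mu_N(Y)\le1$ for all $Y\in O$. In particular, $X$ is not forced.
\end{lemma}

\begin{proof}
List the existential sentences true in $M$. We build $N$ by adding finitely many finite components to $K$ for each sentence in turn. Given an $\LL_n$-sentence from the list, choose a witness for it in some reduced set, and break the part of the witness outside $K$ into its maximal connected subsets. Add copies of these finite pieces, each independent from everything chosen before. Together with elements of $K$, they again witness the sentence. Indeed, this remains true if any of the pieces is replaced by another that has an enumeration with the same $n$-pattern.

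If $X$ is infinite, then no member of $O$ is ever used. Suppose $X$ is finite and $O$ is infinite. The stabilizer of an $n$-pattern has finite index in $\Gamma$, so each $Y\in O$ shares its $n$-pattern with infinitely many members of $O$. Whenever we are about to use a member of $O$, we replace it by one with the same $n$-pattern that has not been used yet.
\end{proof}

\begin{theorem}\label{thm:ma}
Let $M$ be mutually algebraic. If every maximal piece is forced, then $\be(M)=1$. Otherwise, $\Mod(M)$ contains an infinite strictly increasing chain.
\end{theorem}

\begin{proof}
Suppose every maximal piece is forced, and let $N,N'$ be reduced. By Lemma~\ref{lem:maximal}, we can embed the components of $N$ over $M$ into distinct components of $N'$. The union of these maps with the identity on $K$ preserves all patterns, so it embeds $N$ in $N'$. Thus $\be(M)=1$.

Now let $X$ be a maximal piece that is not forced, and let $O$ be its orbit. There is a reduced $N$ such that
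\begin{itemize}
\item the set $W:=\{Y\in O:\mu_N(Y)=\omega\}$ is finite and does not contain $X$, and
\item for some integer $m$, we have $\mu_N(Y)\le m$ for all $Y\in O\bs W$.
\end{itemize}
If $O$ is finite, any $N$ with $\mu_N(X)<\omega$ will do. Otherwise, use Lemma~\ref{lem:thin}.

Let $N_0:=N$, and obtain $N_{k+1}$ by adding to $N_k$ an independent copy of $X$. Suppose $N_k$ embeds in $N_j$, with associated twist $\sigma$. By \eqref{eq:mu}, $\sigma W\subseteq W$. As $W$ is finite, $\sigma W=W$, and so $\sigma X\notin W$. Using \eqref{eq:mu} again,
\[k\le\mu_{N_k}(X)\le\mu_{N_j}(\sigma X)\le m+j.\]
So the chain $(N_k:k<\omega)$ has an infinite strictly increasing subchain.
\end{proof}

\section{Cellularity}

We use the following form of the definition. It is equivalent to the one in \cite{BL}, as noted there.

\begin{definition}\label{def:cell}
$M$ is \emph{cellular} if, for some $k$, it can be partitioned into a finite set $K_0$ and $k$-tuples $(\cb_j:j<\omega)$, called \emph{cells}, so that for every permutation $\pi$ of $\omega$, the map fixing $K_0$ pointwise and sending each $\cb_j$ to $\cb_{\pi(j)}$ is an automorphism.
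\end{definition}

\begin{fact}[{\cite[\S3]{BL}}]\label{fact:cell}\leavevmode
\begin{enumerate}
\item $M$ is cellular if and only if it is mutually algebraic and $\omega$-categorical.
\item Suppose $\LL$ is finite and $M$ is mutually algebraic, with links as in Section~4. Form a graph on $M$ by joining two elements when they lie in a common link. If its connected components have bounded finite size, then $M$ is cellular.
\end{enumerate}
\end{fact}

We first settle the possible values of $\be(M)$. The passage from ``one or infinite'' to the list of four cardinals is the observation made in \cite[\S8]{LPSW}.

\begin{theorem}\label{thm:count}
Either $M$ is mutually algebraic and $\be(M)=1$, or $\Mod(M)$ contains an infinite strictly increasing chain. Consequently $\be(M)\in\{1,\aleph_0,\aleph_1,2^{\aleph_0}\}$.
\end{theorem}

\begin{proof}
The first sentence combines Theorems~\ref{thm:nonma} and~\ref{thm:ma}. The members of $\Mod(M)$ with universe $\omega$ form a $G_\delta$ set, on which bi-embeddability is an analytic equivalence relation. By Burgess's theorem \cite{Bur}, such a relation has either at most $\aleph_1$ or exactly $2^{\aleph_0}$ classes.
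\end{proof}

\begin{lemma}\label{lem:cellone}
If $M$ is cellular, then $\be(M)=1$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:cell}(1), $M$ is mutually algebraic, so Section~4 applies. Each $K_\theta(M)$ is finite and invariant under automorphisms, so $K\subseteq K_0$ is finite. The cellular partition is definable in $M^\#$. Hence $\MM\bs M$ is a union of infinitely many new cells, and exchanging two of them is an $\LL$-automorphism over $M$. It follows that a link outside $M$ lies in a single cell, since otherwise some element would lie in infinitely many $n$-links. It also follows that for each $s$, the $s$-tuples from $\MM\bs M$ have only finitely many types over $M$.

So a maximal piece $X$ is finite, and for large $n$, every tuple outside $M$ with the same $n$-pattern as an enumeration of $X$ is a copy of $X$. By Lemma~\ref{lem:patterns}, a reduced $N$ contains an infinite array with this pattern. All but finitely many of its members avoid $K$, and by maximality these are components of $N$. Thus $X$ is forced, and Theorem~\ref{thm:ma} applies.
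\end{proof}

\begin{theorem}\label{thm:cell}
Suppose that $\LL$ is finite, or $M$ is $\omega$-categorical, or $\Th(M)$ is model complete. The following are equivalent.
\begin{enumerate}
\item $M$ is cellular.
\item $\be(M)=1$.
\item $\be(M)$ is finite.
\item $\Mod(M)$ contains no infinite strictly increasing chain.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ is Lemma~\ref{lem:cellone}, and $(2)\Rightarrow(3)\Rightarrow(4)$ are trivial.

$(4)\Rightarrow(1)$: By Theorem~\ref{thm:count}, $M$ is mutually algebraic and $\be(M)=1$. If $M$ is $\omega$-categorical, we finish by Fact~\ref{fact:cell}(1).

If $\Th(M)$ is model complete, then any two of its countable models are elementarily bi-embeddable, so they realize the same complete first-order types. By the omitting types theorem, all such types over $\emptyset$ are isolated. So $M$ is $\omega$-categorical, and we finish as before.

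Finally, suppose $\LL$ is finite and $M$ is not cellular. By Fact~\ref{fact:cell}(2), for each $m$, infinitely many elements of $M$ lie in graph components of size at least $m$. This is a first-order condition on an element, as the graph is definable. By saturation, some $a\in\MM\bs M$ lies in an infinite component of the corresponding graph on $\MM$. This component avoids $M$, so it is an infinite connected set. By Lemma~\ref{lem:maximal} there is an infinite maximal piece, and by Lemma~\ref{lem:thin} it is not forced. Theorem~\ref{thm:ma} now contradicts (4).
\end{proof}

The \emph{Morleyization} of a structure is the relational structure on the same universe with one relation for each first-order formula. It has the same automorphisms, and its theory is model complete. As cellularity depends only on the automorphism group, we obtain the following.

\begin{corollary}\label{cor:morley}
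A countably infinite structure in any countable language is cellular if and only if its Morleyization $M^*$ has $\be(M^*)$ finite.
\end{corollary}

We close with two examples in infinite languages. The first shows that the hypothesis of Theorem~\ref{thm:cell} cannot be dropped.

\begin{example}\label{ex:one}
For each $n\ge2$, let $R_n$ be an $n$-ary relation symbol. Let $M$ be partitioned into tuples of distinct elements, with infinitely many of each length $n\ge 2$, and let $R_n$ hold exactly of those of length $n$. Then $M$ is not $\omega$-categorical, so it is not cellular. Every member of $\Mod(M)$ consists of a copy of $M$ together with some isolated points, and these can be mapped into distinct $R_2$-pairs. So $\be(M)=1$.
\end{example}

The second shows that Theorem~\ref{thm:count} fails if $\Mod(M)$ is replaced by the class of countable structures having exactly the same finite substructures as $M$. The two classes agree when $M$ has finitely many substructures of each finite size up to isomorphism, but not in general.

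\begin{example}\label{ex:finite}
Fix $k\ge1$. Let $M=(\omega,<,(R_n)_{n<\omega})$, where $R_n(x,y_1,\dots,y_k)$ holds if and only if $n=x<y_1<\dots<y_k$. A structure with the same finite substructures is a linear order in which each point with at least $k$ points above it carries a unique label $n$. The labels increase strictly, and all of them occur. So the labeled points form an initial segment of type $\omega$, which is followed by $i\le k$ unlabeled points. Each value $0\le i\le k$ is possible. Embeddings preserve labels, so these $k+1$ structures are pairwise not bi-embeddable.
\end{example}

Apart from Theorem~\ref{thm:unstable}, we have not determined which of the three infinite values $\be(M)$ takes for a given $M$. In particular, we do not know whether a quantifier-free formula with the independence property always gives $\be(M)=2^{\aleph_0}$.

\end{document}
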